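\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\newcommand\qtbin[2]{\left[\begin{matrix} #1 \\ #2 \end{matrix}\right]_{q,t}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\wt{\operatorname{wt}}
\newcommand\inv{\operatorname{inv}}
\newcommand\Symm{\mathfrak{S}}
\newcommand\Fl{\mathcal{F}}
\newcommand\SZ{\mathbf{S}}
\newcommand\xx{\mathbf{x}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\numberwithin{equation}{section}

\title{$(q,t)$-ribbon numbers without shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

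\begin{document}

\begin{abstract}
Reiner and Stanton interpreted the $(q,t)$-ribbon numbers as Hilbert series
of free modules over the invariants of $GL_n(\FF_q)$. We give a short proof
of their theorem, in which a count of unipotent orbits replaces the topology
of the Tits building, and one telescoping sum supplies the combinatorics.
The companion statement for $\Symm_n$ is proved over $\ZZ$, with an explicit
basis. The same telescoping sum also yields their tableau formula for
Macdonald's seventh variation of Schur functions, and with it their formula
for the $(q,t)$-binomial coefficient.
\end{abstract}

\maketitle

\section{Introduction, definitions and main results}

\subsection{Definitions}

The $(q,t)$-analogues of Reiner and Stanton \cite{RS} are rational functions
in independent indeterminates $z_i=t^{q^i}$, $i\in\ZZ$, on which the
{\it Frobenius operator} acts by $\varphi z_i=z_{i+1}$. For a composition
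$\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of $n$, with partial sums
$0=\sigma_0,\sigma_1,\ldots,\sigma_\ell=n$, put
$$
n!_{q,t}:=\prod_{i=0}^{n-1}\Bigl(1-\frac{z_n}{z_i}\Bigr),\qquad
\alpha!_{q,t}:=\prod_{s=1}^{\ell}\varphi^{\sigma_{s-1}}(\alpha_s!_{q,t}),
\qquad
\qtbin{n}{\alpha}:=\frac{n!_{q,t}}{\alpha!_{q,t}}.
$$
The case $\alpha=(k,n-k)$ is the {\it $(q,t)$-binomial coefficient}
$\qtbin{n}{k}$. All of the weights below are built from
\begin{equation}
\label{theta}
\theta_k:=\frac{z_k}{z_0}\cdot\frac{\varphi(k!_{q,t})}{k!_{q,t}}
=\frac{z_k}{z_0}\prod_{i=0}^{k-1}[q]_{z_k/z_i},
\qquad\text{where } [q]_y:=\frac{1-\varphi y}{1-y}.
\end{equation}
For an integer $q\geq2$ one may read $z_i$ as an actual power of $t$, and
then $[q]_y=1+y+\cdots+y^{q-1}$. The limit $q\to1$, taken after replacing
$t$ by $t^{1/(q-1)}$, means the substitution $z_i\mapsto t^i$.

\subsection{Ribbon numbers}

Write $\gamma\leq\alpha$ if $\alpha$ refines $\gamma$. Let $W=\Symm_n$, and
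let $W^\alpha$ be the set of permutations that increase on each block of
positions $\sigma_{s-1}+1,\ldots,\sigma_s$. If $\beta(w)$ records the
lengths of the increasing runs of $w$, then
$W^\alpha=\{w:\beta(w)\leq\alpha\}$.

The weight of $w$ is defined by recursion \cite[Definition 8.1]{RS}, the
empty permutation having weight $1$. Suppose that $w(k+1)=1$. Let
$a\in\Symm_k$ and $b\in\Symm_{n-k-1}$ give the relative orders of the
letters before and after the $1$. Obtain $u\in\Symm_{n-1}$ by sorting each
of these two words, deleting the $1$, and lowering every letter by one. For
instance, $w=35142$ has $a=12$, $b=21$ and $u=2413$. Then
\begin{equation}
\label{w-weight}
\wt(w):=\theta_k\cdot\varphi\wt(u)\cdot\wt(a)\cdot\varphi^{k+1}\wt(b).
\end{equation}
With $\inv(w)$ the number of inversions, the {\it ribbon numbers} are
$$
r_\alpha(t):=\sum_{\beta(w)=\alpha}t^{\inv(w)},\qquad
r_\alpha(q,t):=\sum_{\beta(w)=\alpha}\wt(w).
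$$

\subsection{Homology representations and Hilbert series}

Let $\xx=(x_1,\ldots,x_n)$. The group $W$ permutes the variables of
$\ZZ[\xx]$. For a prime power $q$, the group $G=GL_n(\FF_q)$ acts on
$\FF_q[\xx]$, where we identify $\FF_q^n$ with the span of the variables.

Let $\Fl_\alpha$ be the set of flags of subsets of $\{1,\ldots,n\}$ of sizes
$\sigma_1,\ldots,\sigma_{\ell-1}$ when the group is $W$, and the set of
flags of subspaces of $\FF_q^n$ of these dimensions when the group is $G$.
The {\it standard flag} consists of the sets $\{1,\ldots,\sigma_s\}$, or of
the spaces $\langle x_1,\ldots,x_{\sigma_s}\rangle$. Its stabilizer is
denoted $W_\alpha$, or $P_\alpha$. For $\gamma\leq\alpha$, forgetting
members of a flag gives a map $\pi_\gamma:\Fl_\alpha\to\Fl_\gamma$. Extend
it linearly, and set
$$
Z_\alpha:=\{v\in\ZZ[\Fl_\alpha]:\ \pi_\gamma v=0
\text{ for all }\gamma<\alpha\}.
$$
The flags in $\Fl_\alpha$ are the facets of the rank-selected Coxeter
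complex or Tits building. The components of its top boundary map are, up to
sign, the maps that forget one member, so $Z_\alpha$ is its top reduced
homology group. Thus the {\it homology representations} of \cite[\S10]{RS}
are
$$
\chi^\alpha:=Z_\alpha\ \text{ for }W,\qquad\qquad
\chi_q^\alpha:=\FF_q\otimes Z_\alpha\ \text{ for }G.
$$
Being the kernel of a map between free abelian groups, $Z_\alpha$ is a
direct summand of $\ZZ[\Fl_\alpha]$ as an abelian group. In particular
$\chi_q^\alpha\subseteq\FF_q[\Fl_\alpha]$.

Our main purpose is a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 10.4]{RS}}]
\label{main}
Let $\alpha$ be a composition of $n$.
\begin{enumerate}
\item[(a)] For every prime power $q$, the module
$M_q^\alpha:=\Hom_{\FF_qG}(\chi_q^\alpha,\FF_q[\xx])$ is free over
$\FF_q[\xx]^G$, and
$$
\Hilb(M_q^\alpha/\FF_q[\xx]^G_+M_q^\alpha,\,t)=r_\alpha(q,t).
$$
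\item[(b)] The module $M^\alpha:=\Hom_{\ZZ W}(\chi^\alpha,\ZZ[\xx])$ is free
over $\ZZ[\xx]^W$, and
$$
\Hilb(M^\alpha/\ZZ[\xx]^W_+M^\alpha,\,t)=r_\alpha(t).
$$
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{multinomial-section}--\ref{W-section}.

\subsection{Principal specializations}

The other direction taken in \cite{RS} concerns a lift to characteristic
zero of Macdonald's seventh variation of Schur functions \cite{Mac7}. For
$\lambda=(\lambda_1,\ldots,\lambda_{k+1})$ its principal specialization is a
ratio of Vandermonde determinants,
\begin{equation}
\label{bialternant}
\SZ_\lambda(1,t,\ldots,t^k)=
\frac{\Delta(z_{\lambda_1+k},z_{\lambda_2+k-1},\ldots,z_{\lambda_{k+1}})}
     {\Delta(z_k,z_{k-1},\ldots,z_0)}.
\end{equation}
For a single row $\lambda=(r)$ this reduces to
\begin{equation}
\label{one-row}
h_k(r):=\prod_{i=0}^{k-1}\frac{z_{k+r}-z_i}{z_k-z_i}=\qtbin{k+r}{k}.
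\end{equation}
Put $h_k(r):=0$ for $r<0$. For partitions $\mu\subseteq\lambda$ with at most
$\ell$ parts, the skew version is defined by
\begin{equation}
\label{skew}
\SZ_{\lambda/\mu}(1,t,\ldots,t^k):=
\det\bigl(\varphi^{\mu_j-j+1}h_k(\lambda_i-\mu_j-i+j)\bigr)_{i,j=1}^{\ell}.
\end{equation}
A {\it reverse tableau} $T$ decreases weakly along rows and strictly down
columns. When its entries are taken from $\{0,\ldots,k\}$, let
\begin{equation}
\label{T-weight}
\wt(T):=\prod_{(i,j)\in\lambda/\mu}\varphi^{\,k+j-i-T(i,j)}\,\theta_{T(i,j)}.
\end{equation}
We check in Section~\ref{schur-section} that this is the weight used in
\cite{RS}, and then reprove the next result by column operations.

\begin{theorem}[{\cite[Theorem 6.6, Corollary 6.7]{RS}}]
\label{tableaux}
One has
$$
\SZ_{\lambda/\mu}(1,t,\ldots,t^k)=\sum_T\wt(T),
$$
summed over reverse tableaux of shape $\lambda/\mu$ with entries in
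$\{0,\ldots,k\}$. If $|T|$ is the sum of the entries, then $\wt(T)$ has
limit $q^{|T|}$ as $t\to1$ and limit $t^{|T|}$ as $q\to1$. If
$\mu=\varnothing$ and $q\geq2$ is an integer, each $\wt(T)$ is a polynomial
in $t$ with nonnegative coefficients.
\end{theorem}

The case $\lambda/\mu=(n-k)$ is the expansion of the $(q,t)$-binomial over
partitions in a rectangle \cite[Theorem 5.3]{RS}.

\subsection{A word about earlier work}

Our numbering and comments refer to the arXiv version of \cite{RS}. The
proof of Theorem~\ref{main}(a) given there follows Kuhn and Mitchell
\cite{KM}, who treated $\alpha=1^n$. It turns Bj\"orner's shelling of the
building \cite{Bj} into a chain contraction that commutes with a Borel
subgroup, averages this contraction over $G$, and computes
$\operatorname{Tor}$ from the resulting resolution.

We use no shelling, no chain contraction, and no information about lower
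homology. Instead we show directly that an explicit map
$\bigoplus_{\gamma\leq\alpha}\chi_q^\gamma\to\FF_q[\Fl_\alpha]$ is an
isomorphism. The existence of such a splitting is not new: it follows from
the contractions just mentioned, for which see also Smith \cite{Sm}. Related
decompositions come from Norton's work on $0$-Hecke algebras \cite{No},
which Huang \cite{Hu} connected to $r_\alpha(q,t)$. Testing a map on
unipotent fixed vectors is a standard device; see Carter and Lusztig
\cite{CL}, and Grosse-Kl\"onne \cite{GK} for generalized Steinberg modules.
Our observation is that this test and an elementary dimension bound suffice.
Like \cite{RS}, we quote the Bruhat decomposition and the classical
description of $\FF_q[\xx]^{P_\alpha}$.

On the combinatorial side, Proposition~\ref{telescope} does the work of
Propositions 4.1, 5.2, 8.4, 8.5 and Theorem 5.3 of \cite{RS}. Part (b) of
Theorem~\ref{main} is left in \cite{RS} as analogous to part (a), but over
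$\ZZ$ the required contraction need not exist (Example~\ref{nonsplit}). We
give a separate argument, from two textbook properties of Schubert
polynomials. No result proved in \cite{RS} is assumed.

\tableofcontents

\section{Multinomial coefficients and a telescoping sum}
\label{multinomial-section}

In this section we omit the subscripts on factorials. We also allow zero
parts in a composition; deleting them changes neither $\alpha!$ nor
$W^\alpha$.

\begin{proposition}
\label{telescope}
Let $\alpha$ be a composition of $n\geq1$ into $\ell$ positive parts. Then
$$
\qtbin{n}{\alpha}=\sum_{i=1}^{\ell}\theta_k\cdot\varphi\qtbin{n-1}{k}\cdot
\qtbin{k}{\alpha'}\cdot\varphi^{k+1}\qtbin{n-k-1}{\alpha''},
$$
where the $i$th summand has $k=\sigma_{i-1}$,
$\alpha'=(\alpha_1,\ldots,\alpha_{i-1})$ and
$\alpha''=(\alpha_i-1,\alpha_{i+1},\ldots,\alpha_\ell)$.
\end{proposition}

\begin{proof}
By definition,
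$$
n!=\Bigl(1-\frac{z_n}{z_0}\Bigr)\varphi((n-1)!),\qquad
\alpha!=\Bigl(1-\frac{z_{\sigma_i}}{z_k}\Bigr)\,\alpha'!\;
\varphi^{k+1}(\alpha''!).
$$
In the $i$th summand the factors $k!$, $\varphi(k!)$ and
$\varphi^{k+1}((n-k-1)!)$ cancel, leaving
$$
\frac{z_k}{z_0}\cdot
\frac{\varphi((n-1)!)}{\alpha'!\;\varphi^{k+1}(\alpha''!)}
=\frac{z_{\sigma_{i-1}}-z_{\sigma_i}}{z_0-z_n}\cdot\frac{n!}{\alpha!}.
$$
The sum over $i$ telescopes.
\end{proof}

\begin{corollary}[{\cite[Theorem 8.6]{RS}}]
\label{multinomial}
$$
\qtbin{n}{\alpha}=\sum_{w\in W^\alpha}\wt(w)
=\sum_{\gamma\leq\alpha}r_\gamma(q,t).
$$
\end{corollary}

\begin{proof}
We prove the first equality by induction on $n$, the case $n=0$ being
trivial. Delete any zero parts of $\alpha$. In $w\in W^\alpha$ the letter $1$
begins a block, say the $i$th. For fixed $i$, the map $w\mapsto(u,a,b)$ is a
bijection from these $w$ onto
$\Symm_{n-1}^{(k,n-k-1)}\times\Symm_k^{\alpha'}\times
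\Symm_{n-k-1}^{\alpha''}$. By \eqref{w-weight} and induction, applied to all
three factors, their total weight is the $i$th summand in
Proposition~\ref{telescope}. The second equality groups the $w$ by
$\beta(w)$.
\end{proof}

\section{Ribbon numbers and $GL_n(\FF_q)$}
\label{G-section}

Here flags are flags of subspaces, and $q$ is a power of the prime $p$.

\subsection{Splitting the permutation module}

Let $U\subseteq G$ be the $p$-group of upper unitriangular matrices. For
$w\in W$, let $F_\alpha(w)\in\Fl_\alpha$ be the flag with members
$\langle x_{w(1)},\ldots,x_{w(\sigma_s)}\rangle$. The Bruhat decomposition,
that is, the echelon form of a flag, says that the $F_\alpha(w)$ with
$w\in W^\alpha$ represent the $U$-orbits on $\Fl_\alpha$ once each, and that
the orbit of such an $F_\alpha(w)$ has $q^{\inv(w)}$ elements. The orbit
sums, written $[w]_\alpha$, form a basis of the $U$-fixed vectors in
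$\FF_q[\Fl_\alpha]$.

For $\gamma\leq\alpha$, let $\iota:\FF_q[\Fl_\gamma]\to\FF_q[\Fl_\alpha]$
send a flag to the sum of its refinements.

\begin{theorem}
\label{splitting}
The maps $\iota$ give an isomorphism of $\FF_qG$-modules
$$
\bigoplus_{\gamma\leq\alpha}\chi_q^\gamma\ \longrightarrow\
\FF_q[\Fl_\alpha].
$$
\end{theorem}

\begin{proof}
{\it The source has dimension at least $|\Fl_\alpha|$.}
Choose additive retractions $\rho_\gamma:\ZZ[\Fl_\gamma]\to Z_\gamma$. Given
$0\neq v\in\ZZ[\Fl_\alpha]$, take $\gamma\leq\alpha$ minimal with
$\pi_\gamma v\neq0$. Then $\pi_\gamma v\in Z_\gamma$, so
$\rho_\gamma\pi_\gamma v\neq0$. Hence the maps $\rho_\gamma\pi_\gamma$ embed
$\ZZ[\Fl_\alpha]$ in $\bigoplus_{\gamma\leq\alpha}Z_\gamma$. Now compare
ranks.

{\it The map is injective.}
A $p$-group acting on a nonzero finite $\FF_q$-vector space fixes a nonzero
vector, because the number of fixed vectors is divisible by $p$. So it is
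enough to show that the kernel contains no nonzero $U$-fixed vector.

Let $w^\delta\in W^\delta$ be obtained by sorting $w$ within the blocks of a
composition $\delta$. Then $F_\delta(w)=F_\delta(w^\delta)$, and
$\inv(w^\delta)<\inv(w)$ unless $w\in W^\delta$. An equivariant map from one
orbit to another has fibers of equal size, so for $\delta\leq\gamma$ and
$w\in W^\gamma$ we have, over $\FF_q$,
$$
\pi_\delta[w]_\gamma=q^{\inv(w)-\inv(w^\delta)}\,[w^\delta]_\delta=
\begin{cases}
[w]_\delta&\text{if }w\in W^\delta,\\
0&\text{otherwise.}
\end{cases}
$$
Suppose that $v=\sum_w c_w[w]_\gamma$ lies in $\chi_q^\gamma$. If
$\delta:=\beta(w)<\gamma$, then $c_w$ is the coefficient of $[w]_\delta$ in
$\pi_\delta v=0$. Thus only the $w$ with $\beta(w)=\gamma$ occur in $v$, and
every $U$-fixed vector of the source is a combination of the
$[w]_{\beta(w)}$ with $w\in W^\alpha$. The images of these vectors are
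$$
\iota\,[w]_{\beta(w)}=\sum_{u\in W^\alpha:\ u^{\beta(w)}=w}[u]_\alpha
=[w]_\alpha+\bigl(\text{terms $[u]_\alpha$ with $\inv(u)>\inv(w)$}\bigr),
$$
which are linearly independent.
\end{proof}

\subsection{Passing to invariants}

The theorem of Dickson (for $\alpha=(n)$; see \cite[\S8.1]{Be}), Mui
\cite{Mui} and Hewett \cite{He} states that $\FF_q[\xx]^{P_\alpha}$ is a
polynomial algebra on $n$ homogeneous generators, of degrees
$q^{\sigma_s}-q^j$ for $1\leq s\leq\ell$ and $\sigma_{s-1}\leq j<\sigma_s$.
Its Hilbert series is therefore $1/\alpha!_{q,t}$. It is Cohen--Macaulay and
finite over the polynomial algebra $\FF_q[\xx]^G$, and so it is free over
that algebra.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Evaluation at the standard flag and Theorem~\ref{splitting} give
isomorphisms of graded $\FF_q[\xx]^G$-modules
$$
\FF_q[\xx]^{P_\alpha}\cong\Hom_{\FF_qG}(\FF_q[\Fl_\alpha],\FF_q[\xx])
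\cong\bigoplus_{\gamma\leq\alpha}M_q^\gamma .
$$
Each summand is a finitely generated graded projective module, hence free.
Dividing Hilbert series by that of $\FF_q[\xx]^G$, and using
Corollary~\ref{multinomial}, we find
$$
\sum_{\gamma\leq\alpha}\Hilb(M_q^\gamma/\FF_q[\xx]^G_+M_q^\gamma,\,t)
=\qtbin{n}{\alpha}=\sum_{\gamma\leq\alpha}r_\gamma(q,t).
$$
This holds for every $\alpha$, so the two sums agree term by term, by
induction on the number of parts.
\end{proof}

\section{Ribbon numbers and $\Symm_n$}
\label{W-section}

Now flags are flags of subsets. The splitting above has no integral
counterpart.

\begin{example}
\label{nonsplit}
For $n=2$, the sequence $0\to\chi^{(1,1)}\to\ZZ[\Fl_{(1,1)}]\to\ZZ\to0$ does
not split over $\ZZ W$, since the fixed vectors are the multiples of
$\{1\}+\{2\}$, which maps to $2$. In particular, the contraction in
\cite[Theorem 10.3]{RS} cannot be chosen $W$-equivariant.
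\end{example}

The following weaker property is all that we need. Its proof retracts the
Coxeter complex onto a fundamental domain for a Young subgroup; such
quotients of the Coxeter complex appear in work of Garsia and Stanton
\cite{GS}.

\begin{proposition}
\label{extension}
Every $W$-map $\chi^\alpha\to\ZZ[\xx]$ extends to a $W$-map
$\ZZ[\Fl_\alpha]\to\ZZ[\xx]$.
\end{proposition}

\begin{proof}
Grouping the monomials into orbits writes $\ZZ[\xx]$ as a direct sum of
modules $\ZZ[W/H]$, each $H$ being a Young subgroup $W_\delta$. The given
map has finitely many nonzero components. By Frobenius reciprocity, it is
therefore enough to extend an $H$-invariant functional
$f:\chi^\alpha\to\ZZ$ to an $H$-invariant functional on $\ZZ[\Fl_\alpha]$.

For a subset $S$, let $\kappa S$ be the subset meeting each block $I$ of
$\delta$ in the first $|S\cap I|$ elements of $I$. As $\kappa$ preserves
sizes and inclusions, it acts on flags and commutes with every $\pi_\gamma$.
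Thus $\kappa\chi^\alpha\subseteq\chi^\alpha$. Each flag $F$ lies in the same
$H$-orbit as $\kappa F$: renumber each block in the order in which its
elements enter $F$. Consequently
$$
\sum_{h\in H}h\,\kappa v=\sum_{h\in H}h\,v
\qquad\text{for all }v\in\ZZ[\Fl_\alpha].
$$
For $v\in\chi^\alpha$, apply $f$ and cancel $|H|$ to get $f(\kappa v)=f(v)$.
Now take any additive extension $\tilde f$ of $f$ to $\ZZ[\Fl_\alpha]$. Then
$\tilde f\circ\kappa$ also extends $f$, and it is $H$-invariant because
$\kappa h=\kappa$ for $h\in H$.
\end{proof}

We use two properties of the Schubert polynomials $X_w$, $w\in W$, of Lascoux
and Sch\"utzenberger; see \cite[Chapters IV and V]{MacSchubert}.
\begin{enumerate}
\item[$\bullet$] They form a basis of $\ZZ[\xx]$ over $\ZZ[\xx]^W$, and
$X_w$ is homogeneous of degree $\inv(w)$.
\item[$\bullet$] For $s_i=(i,i+1)$, the operator
$\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$ sends $X_w$ to $X_{ws_i}$ if
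$w(i)>w(i+1)$, and to $0$ otherwise.
\end{enumerate}
The operator $\partial_i$ is $\ZZ[\xx]^W$-linear, and its kernel consists of
the $s_i$-invariants. So the $X_w$ with $\beta(w)\leq\alpha$ form a
$\ZZ[\xx]^W$-basis of $\ZZ[\xx]^{W_\alpha}$. For $g\in\ZZ[\xx]^{W_\alpha}$,
let $\hat g:\ZZ[\Fl_\alpha]\to\ZZ[\xx]$ be the $W$-map sending the standard
flag to $g$. Every $W$-map on $\ZZ[\Fl_\alpha]$ with values in $\ZZ[\xx]$
has this form.

\begin{theorem}
\label{basis}
The restrictions to $\chi^\alpha$ of the maps $\hat X_w$ with
$\beta(w)=\alpha$ form a $\ZZ[\xx]^W$-basis of $M^\alpha$. In particular,
Theorem~\ref{main}(b) holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{extension}, the restrictions with $\beta(w)\leq\alpha$
span $M^\alpha$. If $\beta(w)<\alpha$, then $\hat X_w$ factors through
$\pi_{\beta(w)}$ and restricts to zero. This proves spanning.

Let $g$ be a $\ZZ[\xx]^W$-combination of the $X_w$ with $\beta(w)=\alpha$,
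and suppose that $\hat g$ vanishes on $\chi^\alpha$. Then $\hat g$ factors
through the image of $\ZZ[\Fl_\alpha]$ in
$\bigoplus_{\gamma<\alpha}\ZZ[\Fl_\gamma]$. Over $\QQ$, Maschke's theorem
extends it to a $W$-map on the whole direct sum. Evaluating at the standard
flag gives $g\in\sum_{\gamma<\alpha}\QQ[\xx]^{W_\gamma}$. This sum is spanned
over $\QQ[\xx]^W$ by the $X_w$ with $\beta(w)<\alpha$, so all coefficients
of the combination $g$ vanish.
\end{proof}

\begin{example}
For $\alpha=(1,n-1)$, the module $\chi^\alpha$ is spanned by the differences
$\{a\}-\{b\}$. The basis of $M^\alpha$ consists of the maps
$\{a\}-\{b\}\mapsto x_a^j-x_b^j$ for $1\leq j\leq n-1$.
\end{example}

\section{Principally specialized Schur functions}
\label{schur-section}

This section proves Theorem~\ref{tableaux}. Of the preceding results it uses
only Proposition~\ref{telescope}.

\subsection{The weight of a tableau}

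In \cite{RS}, the entries in row $i$ of $T$ are read as the column lengths of
a partition. Its cell in row $r$ and column $s$ receives the factor
$[q]_{z_m/z_{m-r}}$, where $m=s+k-1$, and the lowest cell of each column
receives the further factor $z_m/z_{m-r}$. One applies
$\varphi^{\mu_i-i+1}$ to the product, and multiplies over all $i$. By
\eqref{theta}, a column $s$ of length $e$ contributes
$\varphi^{\mu_i-i+1}\varphi^{m-e}\theta_e$. This is the factor of
\eqref{T-weight} at the cell $(i,\mu_i+s)$, so the two definitions agree.

\subsection{Column operations}

Put $h_{-1}(0):=1$, and $h_{-1}(r):=0$ for $r\neq0$. For all $k\geq0$ and
$r\in\ZZ$ one has the Pascal relation
\begin{equation}
\label{pascal}
h_k(r)=\varphi h_{k-1}(r)+\theta_k\,\varphi h_k(r-1).
\end{equation}
For $k,r\geq1$ this is Proposition~\ref{telescope} with $\alpha=(k,r)$, and
the other cases are immediate.

\begin{proof}[Proof of Theorem~\ref{tableaux}]
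Fix $\lambda$, and write $D_k(\mu)$ for the determinant \eqref{skew}, now
for any partition $\mu$ with at most $\ell$ parts. It is zero unless
$\mu\subseteq\lambda$: if $\mu_s>\lambda_s$, all entries with
$i\geq s\geq j$ vanish. We induct on $k$, starting from $D_{-1}(\mu)$, which
is $1$ if $\mu=\lambda$ and $0$ otherwise.

Let $k\geq0$ and $\mu\subseteq\lambda$. The $j$th column of the matrix is
$v_k(a_j)$, where
$$
a_j:=\mu_j-j+1,\qquad
v_k(a):=\bigl(\varphi^a h_k(\lambda_i-i+1-a)\bigr)_{i=1}^{\ell}.
$$
Set $\mu_0:=\lambda_1$, so that $v_k(a_0)=0$. By \eqref{pascal},
$v_k(a)=\varphi v_{k-1}(a)+(\varphi^a\theta_k)\,v_k(a+1)$. Iterating gives
$$
v_k(a_j)=\sum_{b=a_j}^{a_{j-1}-1}
\Bigl(\prod_{c=a_j}^{b-1}\varphi^c\theta_k\Bigr)\varphi v_{k-1}(b)
\ +\ \bigl(\text{a multiple of }v_k(a_{j-1})\bigr).
$$
Remove the last term by column operations, working from right to left.
Expanding multilinearly, with $b=\nu_j-j+1$ in column $j$, we obtain
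$$
D_k(\mu)=\sum_{\nu:\ \mu_j\leq\nu_j\leq\mu_{j-1}}
\Bigl(\prod_{(i,j)\in\nu/\mu}\varphi^{j-i}\theta_k\Bigr)\,
\varphi D_{k-1}(\nu).
$$
Only $\nu\subseteq\lambda$ contribute. The sum over tableaux satisfies the
same recurrence. Indeed, the entries equal to $k$ fill a horizontal strip
$\nu/\mu$, and by \eqref{T-weight} they contribute the displayed product.
The other entries form an arbitrary reverse tableau of shape $\lambda/\nu$
on $\{0,\ldots,k-1\}$, and contribute $\varphi$ of its weight. This proves
the formula.

By \eqref{theta}, $\varphi^m\theta_e$ has limit $q^e$ as $t\to1$ and limit
$t^e$ as $q\to1$. For $m\geq0$ and an integer $q\geq2$, it is a polynomial
in $t$ with nonnegative coefficients. If $\mu=\varnothing$, then column
strictness gives $T(i,j)\leq k-i+1$, so every power of $\varphi$ in
\eqref{T-weight} is nonnegative.
\end{proof}

\begin{remark}
The agreement of \eqref{bialternant} with \eqref{skew} for $\mu=\varnothing$,
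a case of the Jacobi--Trudi formula of \cite{Mac7,RS}, can also be seen
directly. Take $\ell=k+1$. The product in \eqref{one-row} still equals
$h_k(r)$ for $-k\leq r<0$. Hence the $(i,j)$ entry of \eqref{skew} is
$p_j(z_{\lambda_i+k+1-i})$, where $p_j$ is a polynomial of degree $k$ not
depending on $\lambda$. The determinant is thus the numerator of
\eqref{bialternant} times a factor independent of $\lambda$. That factor is
determined by $\lambda=\varnothing$, where the matrix is unitriangular.
\end{remark}

\section{A question}

Our proof of Theorem~\ref{main} produces a basis in part (b) but not in part
(a). The following is close to the question raised in \cite[\S12.1]{RS}.

\begin{question}
Can one write down a homogeneous $\FF_q[\xx]^G$-basis of $M_q^\alpha$
analogous to that of Theorem~\ref{basis}, in which each $w$ with
$\beta(w)=\alpha$ contributes $q^{\inv(w)}$ elements whose degrees have
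generating function $\wt(w)$?
\end{question}

\end{document}
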